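\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Diamond$\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\hfill$\Diamond$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\title{\bf A short analysis of the switching algorithm for\\
random colouring $G(n,d/n)$ with $(2+\epsilon)d$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Efthymiou's algorithm samples a $k$-colouring of $G(n,d/n)$ by inserting the edges
one at a time and resolving each conflict with an exchange of two colours. His theorem
says that, for $k\geq(2+\epsilon)d$ and $d$ large, the output is $n^{-\Omega(1)}$-close
to uniform, except on a set of graphs of probability $n^{-\Omega(1)}$.

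We give a short, elementary proof for the same algorithm. On a fixed graph, the error
is at most a weighted count of the long cycles. Each weight is a product of factors
which are {\em independent} in $G(n,d/n)$, so a first moment calculation completes
the argument.

The proof applies to every $\epsilon>0$, and it gives the original exponent
$\epsilon/(90\log d)$ for all $\epsilon\leq 13$. An appendix extends that exponent to
$\epsilon\leq 36$ and shows that it is false for $\epsilon\geq 37$.
\end{abstract}

\section{Introduction}

The {\em Gibbs distribution} of a graph gives equal probability to each of its proper
$k$-colourings. We are interested in sampling from it when the graph is $G(n,d/n)$,
in which each pair of vertices is an edge independently with probability $d/n$.
The maximum degree of this graph grows with $n$, yet we want the number of colours to
depend only on the constant $d$.

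Markov chains offer one approach. Mossel and Sly \cite{MS} proved that Glauber
dynamics mixes in polynomial time once $k$ is large in terms of $d$. Li and Yang
\cite{LY} and Schiller \cite{Sch} have recently reached $k\geq(1+\epsilon)d$.

A second approach was introduced by Efthymiou \cite{E12}, for $k\geq(2+\epsilon)d$.
It starts from a random colouring of a very sparse subgraph and repairs it as the
other edges are put back. He later lowered the bound to $(1+\epsilon)d$ using spatial
mixing on trees \cite{E16}, and treated other symmetric models using contiguity
\cite{E22}. Blanca et al.\ \cite{BGGSVY} adapted the method to the Potts and
random-cluster models. Galanis and Zhang \cite{GZ} combine a weighted repair rule with
non-reconstruction estimates, and obtain error $n^{-\omega(1)}$ for $k\geq d/\log d$.
These works widen the range of the parameters by means of additional machinery.
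Our aim is to prove the theorem of \cite{E12} with as little machinery as possible.

\begin{definition}
The {\em total variation distance} of two distributions $\nu,\nu'$ on a finite set is
\[
\|\nu-\nu'\|=\max_{A}|\nu(A)-\nu'(A)|=1-\sum_{\tau}\min\{\nu(\tau),\nu'(\tau)\}.
\]
\end{definition}

\noindent
Let $\mu$ be the Gibbs distribution of the input graph, and let $\mu'$ be the
distribution of the output of the algorithm, which we recall in
Section~\ref{sec:basic}. If the graph has no $k$-colouring, or the algorithm gives up,
we set $\|\mu-\mu'\|=1$. Throughout,
\[
L=\frac{\log n}{9\log d},\qquad\text{so that }d^L=n^{1/9}.
\]

\begin{theorem}\label{thm:accuracy}
Fix $\epsilon>0$ and $1<\rho<1+\epsilon$. Let $d>d_0(\epsilon,\rho)$ be fixed and let
$k\geq(2+\epsilon)d$. On input $G(n,d/n)$, under any rule for ordering the edges,
\[
\E\,\|\mu-\mu'\|=O(\rho^{-L})=O\left(n^{-\frac{\log\rho}{9\log d}}\right).
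\]
In particular, if $\epsilon\leq13$ and $d>d_0(\epsilon)$, then for all large $n$
\begin{equation}\label{eq:main}
\Pr\left[\|\mu-\mu'\|\leq n^{-\frac{\epsilon}{90\log d}}\right]
\geq 1-n^{-\frac{\epsilon}{90\log d}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:time}
For fixed $d>1$ and $k\geq3$, and large $n$, with probability at least $1-n^{-2/3}$
over $G(n,d/n)$ the algorithm does not give up and runs in time $O(n^2)$.
\end{theorem}

The main theorem of \cite{E12} is (\ref{eq:main}), with a constant factor allowed in
the error and with no upper limit on $\epsilon$. Some limit is necessary. The
calculation in \cite{E12} arrives at $(1+\epsilon/5)^{-L}$, and then replaces this by
the smaller quantity $e^{-\epsilon L/5}$. Theorem~\ref{thm:accuracy} improves on the
first of these bounds for {\em every} $\epsilon>0$. The next result shows how far the
printed exponent remains valid. It adds something only when $k>15d$, and its proof is
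in the appendix.

\begin{theorem}\label{thm:range}
Fix $\epsilon>0$ and $d>d_0(\epsilon)$.
\begin{enumerate}
\item If $e^{\epsilon/10}<1+\epsilon$, which is the case for all $\epsilon\leq36$,
then (\ref{eq:main}) holds for large $n$, for every $k\geq(2+\epsilon)d$ and every
ordering rule.
\item If $e^{\epsilon/10}>2+\epsilon$, which is the case for all $\epsilon\geq37$,
then for $k=\lceil(2+\epsilon)d\rceil$ there are an ordering rule and a constant $c>0$
such that $\|\mu-\mu'\|\geq n^{c-\frac{\epsilon}{90\log d}}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

\noindent
An arbitrary ordering rule is explicitly permitted in \cite{E12}. Thus we recover the
original statement wherever it is true, apart from a subinterval of $(36,37)$ which we
leave undecided.

\paragraph{Comparison with earlier proofs}
The algorithm is Efthymiou's. So is the idea of attributing its error to two-coloured
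paths, with a factor $1/(k-\deg)$ for each vertex \cite{E12,E16}, which has its origin
in disagreement percolation \cite{BM}. Three observations replace the rest of the
analysis.
\begin{itemize}
\item Outside an exceptional set, one update produces every colouring with exactly the
same probability. So we never condition on the colours of the endpoints of the new
edge. This removes the $\alpha$-isomorphisms and the couplings of \cite{E12}, as well
as the spatial mixing claim needed there to undo the conditioning.
\item We add up the errors of all the updates {\em before} averaging over the graph.
The result is a sum over cycles of the input, and the distribution of the intermediate
graphs plays no role. Errors are also charged to cycles in \cite{BGGSVY}, for regular
graphs.
\item A {\em shortest} two-coloured path has no chords. Hence only the edges leaving
the path matter, and these are independent from vertex to vertex. This removes the
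induction along the path in \cite{E12}, together with its cut-offs on degrees and on
lengths. Yin and Zhang \cite{YZ} also separate the outgoing edges from the chords, but
then have to estimate the effect of the chords.
\end{itemize}

\paragraph{Notation}
All graphs have the same vertex set $V$, of size $n$, and $[k]=\{1,\ldots,k\}$ with
$k\geq3$. An {\em assignment} is any $\sigma\in[k]^V$, and $\sigma_v$ is its value at
$v$. A {\em colouring} of a graph $H$ is an assignment with no monochromatic edge.
We write $\Omega(H)$ for the set of colourings and $\mu_H$ for the uniform distribution
on it. Logarithms are natural. Constants in $O(\cdot)$ do not depend on $n$.

\section{Basic Description}\label{sec:basic}

\noindent{\bf Set up.}
Call a cycle of the input graph $G$ {\em short} if its length is less than $L$. Let
$G_0$ consist of the edges that lie on short cycles. List the other edges as
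$\{v_i,u_i\}$, $0\leq i<r$, by any rule, which may depend on $G$. Let $G_{i+1}$ be
$G_i$ with $\{v_i,u_i\}$ added, so that $G_r=G$.

\medskip\noindent{\bf Colouring.}
When a new edge is monochromatic, the algorithm applies the following operation, also
known as a Kempe change.

\begin{definition}[Switching]
Consider a graph $H$, a vertex $v$, an assignment $\sigma$ and a colour
$q\neq\sigma_v$. The {\em disagreement graph} $Q(\sigma,q)$ is the component of $v$ in
the subgraph of $H$ induced by the vertices of colour $\sigma_v$ or $q$. The
{\em $q$-switching} of $\sigma$ exchanges these two colours on $Q(\sigma,q)$.
\end{definition}

\noindent\begin{minipage}{\textwidth}
{\bf STEP}\\[-1.5ex]
\rule{\textwidth}{1pt}\\
{\bf Input:} a graph $H$, two non-adjacent vertices $v,u$, an assignment $\sigma$.\\
\hspace*{.6cm}If $\sigma_v\neq\sigma_u$, return $\sigma$.\\
\hspace*{.6cm}Otherwise draw $q$ uniformly from $[k]\setminus\{\sigma_v\}$ and return
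the $q$-switching of $\sigma$.\\[-1.5ex]
\rule{\textwidth}{1pt}
\end{minipage}

\bigskip
\noindent\begin{minipage}{\textwidth}
{\bf Random Colouring Algorithm} \cite{E12}\\[-1.5ex]
\rule{\textwidth}{1pt}\\
{\bf Input:} $G$, $k$.\\
\hspace*{.6cm}If two short cycles share a vertex, give up. Otherwise draw $Y_0$ from
$\mu_{G_0}$.\\
\hspace*{.6cm}For $i=0,\ldots,r-1$, let $Y_{i+1}={\tt STEP}(G_i,v_i,u_i,Y_i)$.\\
{\bf Output:} $Y_r$.\\[-1.5ex]
\rule{\textwidth}{1pt}
\end{minipage}

\subsection{Two remarks on switching}\label{sec:remarks}
Let $\tau$ be the $q$-switching of $\sigma$. First, the set of vertices with colour
$\sigma_v$ or $q$ is unchanged. Hence $Q(\tau,\sigma_v)=Q(\sigma,q)$, and the
$\sigma_v$-switching of $\tau$ is $\sigma$. Second, every edge of $H$ that leaves
$Q(\sigma,q)$ ends at a vertex of some third colour. Hence $\sigma$ and $\tau$ have the
same monochromatic edges in $H$. In particular, switching maps $\Omega(H)$ to itself.

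\section{The accuracy of {\tt STEP}}

Let $H$ be a $k$-colourable graph with non-adjacent vertices $v,u$, and let $H'$ be $H$
with the edge $\{v,u\}$ added. Let $A$ be the set of assignments under which some path
of $H$ from $v$ to $u$ uses at most two colours.

\begin{lemma}\label{lem:step}
Let $\nu$ be the distribution of ${\tt STEP}(H,v,u,X)$, where $X$ is drawn from
$\mu_H$. If $\mu_H(A)<1$, then $H'$ is $k$-colourable and
\[
\|\nu-\mu_{H'}\|\leq\max\{\mu_H(A),\,\mu_{H'}(A)\}.
\]
\end{lemma}

\begin{proof}
Let $U=\Omega(H')\setminus A$. Thus $U$ consists of the $\tau\in\Omega(H)$ with
$\tau_v\neq\tau_u$ and $u\notin Q(\tau,\tau_u)$.

Every input $\sigma\in\Omega(H)\setminus A$ gives an output $\tau\in U$. This is clear
if $\sigma_v\neq\sigma_u$. Otherwise $Q(\sigma,q)$ misses $u$, so $\tau_v=q$,
$\tau_u=\sigma_v$, and $Q(\tau,\tau_u)=Q(\sigma,q)$ misses $u$ too. Therefore
$\nu(U)\geq1-\mu_H(A)>0$, and $H'$ is $k$-colourable.

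Now fix $\tau\in U$. It is returned when the input is $\tau$ itself. Suppose it is
returned as the $q$-switching of some $\sigma$ with $\sigma_v=\sigma_u$. Then
$q=\tau_v$. Also $u$ was not switched, because $\tau_u\neq\tau_v$, and so
$\sigma_v=\tau_u$. Hence $\sigma$ is the $\tau_u$-switching of $\tau$. Conversely, this
$\sigma$ is a colouring of $H$, it has $\sigma_v=\sigma_u$ because
$u\notin Q(\tau,\tau_u)$, and its $\tau_v$-switching is $\tau$. We conclude that
\[
\nu(\tau)=\frac{1}{|\Omega(H)|}\left(1+\frac{1}{k-1}\right)\qquad
\text{for all }\tau\in U.
\]
Both $\nu$ and $\mu_{H'}$ are constant on $U$, so
$\|\nu-\mu_{H'}\|\leq1-\min\{\nu(U),\mu_{H'}(U)\}$, as required.
\end{proof}

\section{From {\tt STEP} to the whole algorithm}

In this section the graph $G$ is fixed.

\begin{definition}[Tours and weights]
A {\em tour} of length $\ell\geq3$ is a sequence $x=(x_1,\ldots,x_\ell)$ of distinct
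vertices which form, in this order, a cycle of $G$. Let $D_j$ be the number of
neighbours of $x_j$ in $G$ that lie outside $\{x_1,\ldots,x_\ell\}$. The {\em weight}
of $x$ is
\[
W(x)=\prod_{j=3}^{\ell}w(D_j),\qquad\text{where }\ w(D)=\frac{1}{\max\{1,\,k-2-D\}}.
\]
We let $S(G)$ be the total weight of the tours of length at least $L$.
\end{definition}

\begin{proposition}\label{prop:cycles}
If the short cycles of $G$ are pairwise vertex-disjoint, then $\|\mu-\mu'\|\leq S(G)$.
\end{proposition}

\begin{proof}
We may assume that $S(G)<1$. Let $T_i$ be the set of {\em induced} paths
$(x_1,\ldots,x_\ell)$ of $G_i$ with $x_1=v_i$ and $x_\ell=u_i$. Each of them is a tour,
closed by the edge $\{v_i,u_i\}$. Its length is at least $L$, since that edge lies on
no short cycle. The ends of the path determine $i$, so the sets $T_i$ are disjoint.
Writing $S_i$ for the total weight of $T_i$, we get $\sum_iS_i\leq S(G)$.

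Let $A_i$ be the set $A$ defined by $G_i,v_i,u_i$. Let $F$ be either $G_i$ or
$G_{i+1}$, and suppose that $F$ is $k$-colourable. We claim that
\begin{equation}\label{eq:linked}
\mu_F(A_i)\leq S_i.
\end{equation}
Draw $X$ from $\mu_F$. If $X\in A_i$, take a shortest two-coloured path of $G_i$ from
$v_i$ to $u_i$. A chord would shorten it, so it is some $x\in T_i$. Its two colours
alternate, that is,
\begin{equation}\label{eq:alternate}
X(x_j)=X(x_{j-2})\qquad\text{for }j=3,\ldots,\ell.
\end{equation}
Now fix $x\in T_i$. In $F$, the vertex $x_j$ has at most two neighbours on $x$ and at
most $D_j$ others. Given the colours of all the other vertices, $X(x_j)$ is therefore
uniform on a set of at least $\max\{1,k-2-D_j\}$ colours. It follows by averaging that,
given $X(x_1),\ldots,X(x_{j-1})$, the event $X(x_j)=X(x_{j-2})$ has probability at most
$w(D_j)$. So (\ref{eq:alternate}) has probability at most $W(x)$, and a union bound
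over $T_i$ gives (\ref{eq:linked}).

The graph $G_0$ is $k$-colourable, as $k\geq3$. Since $S_i<1$, Lemma~\ref{lem:step} and
(\ref{eq:linked}) show inductively that every $G_i$ is $k$-colourable, and that
{\tt STEP} maps $\mu_{G_i}$ to within distance $S_i$ of $\mu_{G_{i+1}}$. Let $\nu_i$ be
the distribution of $Y_i$. Applying the same random map to two distributions does not
increase their distance, so
\[
\|\nu_{i+1}-\mu_{G_{i+1}}\|\leq\|\nu_i-\mu_{G_i}\|+S_i.
\]
As $\nu_0=\mu_{G_0}$, summing over $i$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:accuracy} and Theorem \ref{thm:time}}

From now on $G=G(n,d/n)$. We need two first moment estimates, which are proved in
Sections~\ref{sec:weight} and~\ref{sec:crowded}. The second one is standard.

\begin{lemma}\label{lem:weight}
Let $1<\rho<1+\epsilon$, $d>d_0(\epsilon,\rho)$ and $k\geq(2+\epsilon)d$. For every
$\ell\geq3$, the expected total weight of the tours of length $\ell$ is at most
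$d^2\rho^{2-\ell}$.
\end{lemma}

\begin{lemma}\label{lem:crowded}
Call a cycle of length less than $s$ {\em $s$-crowded} if it shares a vertex with
another such cycle. For $d\geq1$, the expected number of $s$-crowded cycles is at most
$8s^3d^{2s+1}/n$.
\end{lemma}

\noindent
Taking $s=L$, we see that the algorithm gives up with probability
$O(n^{-7/9}\log^3n)=o(n^{-2/3})$.

\medskip
\begin{proofof}{Theorem \ref{thm:accuracy}}
Take $d_0\geq\rho$, so that $\rho^{-L}\geq n^{-1/9}$. By Proposition~\ref{prop:cycles}
and Lemma~\ref{lem:weight},
\[
\E\,\|\mu-\mu'\|\leq\sum_{\ell\geq L}d^2\rho^{2-\ell}+o(n^{-2/3})=O(\rho^{-L}).
\]
For $0<\epsilon\leq13$ we have $e^{\epsilon/5}<1+\epsilon$, by convexity and
$e^{2.6}<14$. Choose $\rho$ strictly between these two numbers. Then the expected error
is $o(n^{-\epsilon/(45\log d)})$, and Markov's inequality gives (\ref{eq:main}).
\end{proofof}

\begin{proofof}{Theorem \ref{thm:time}}
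By Chebyshev's inequality, $G$ has more than $dn$ edges with probability $O(1/n)$. So
with probability $1-o(n^{-2/3})$ it has at most $dn$ edges and its short cycles are
disjoint. For such a graph, one breadth-first search per edge finds $G_0$, and one more
search carries out each call of {\tt STEP}. This takes time $O(n^2)$.

The components of $G_0$ are isolated vertices and short cycles. To draw $Y_0$, colour
the vertices of each component in turn, going around the cycle, and choose each colour
with probability proportional to its number of completions. These numbers are easily
tabulated. If a path with $t$ edges has $a_t$ colourings with prescribed equal end
colours and $b_t$ with prescribed different ones, then $a_1=0$, $b_1=1$,
$a_{t+1}=(k-1)b_t$ and $b_{t+1}=a_t+(k-2)b_t$. Hence $Y_0$ costs $O(n)$ operations on
integers of $O(\log n)$ bits.
\end{proofof}

\subsection{Proof of Lemma \ref{lem:weight}}\label{sec:weight}
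Let $B$ be binomial with parameters $n$ and $d/n$. The Chernoff bound
\cite[Theorem~2.1]{JLR} gives $\Pr[B\geq d+z]\leq e^{-z^2/(3d)}$ for $0\leq z\leq d$.
Fix $\rho_1$ with $\rho<\rho_1<1+\epsilon$. For large $d$ we have
$k-2-d-d^{2/3}\geq\rho_1d$, and so
\begin{equation}\label{eq:tail}
\Pr\left[w(B)>\frac{1}{\rho_1d}\right]\leq e^{-d^{1/3}/3}.
\end{equation}
Since $w\leq1$, it follows that
$\E[w(B)]\leq1/(\rho_1d)+e^{-d^{1/3}/3}\leq1/(\rho d)$ for large $d$.

A given sequence of $\ell$ distinct vertices is a tour with probability $(d/n)^\ell$.
This event and the variables $D_3,\ldots,D_\ell$ depend on pairwise disjoint sets of
vertex pairs, so they are independent. Each $D_j$ is stochastically dominated by $B$,
and $w$ is non-decreasing. The expected total weight is therefore at most
$n^\ell(d/n)^\ell(\rho d)^{2-\ell}=d^2\rho^{2-\ell}$.\hfill$\Diamond$

\subsection{Proof of Lemma \ref{lem:crowded}}\label{sec:crowded}
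Let $C\neq C'$ be cycles of length less than $s$ with a common vertex. Some segment of
$C'$ leaves $C$ at a vertex $a$ and first returns to it at a vertex $b$, using no edge
of $C$. Possibly $a=b$. List the vertices of $C$ in cyclic order, ending at $a$, and
then the inner vertices of this segment. We obtain a path $y_1,\ldots,y_t$ with $t<2s$,
together with two further edges $\{y_1,a\}$ and $\{y_t,b\}$, where $a$ and $b$ lie on
the path. The path and $a$ determine $C$. So the expected number of $s$-crowded cycles
is at most $\sum_{t<2s}n^t\,t^2\,(d/n)^{t+1}\leq8s^3d^{2s+1}/n$.\hfill$\Diamond$

\begin{thebibliography}{99}

\bibitem{BM}
J. van den Berg and C. Maes.
Disagreement percolation in the study of Markov fields.
{\em Annals of Probability} 22, 1994.

\bibitem{BGGSVY}
A. Blanca, A. Galanis, L. A. Goldberg, D. \v{S}tefankovi\v{c}, E. Vigoda and K. Yang.
Sampling in uniqueness from the Potts and random-cluster models on random regular graphs.
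{\em SIAM Journal on Discrete Mathematics} 34, 2020. arXiv:1804.08111.

\bibitem{E12}
C. Efthymiou.
A simple algorithm for random colouring $G(n,d/n)$ using $(2+\epsilon)d$ colours.
In {\em Proc.\ SODA}, 2012. arXiv:1107.0871.

\bibitem{E16}
C. Efthymiou.
A simple algorithm for sampling colourings of $G(n,d/n)$ up to Gibbs uniqueness threshold.
{\em SIAM Journal on Computing} 45, 2016. arXiv:1609.05934.

\bibitem{E22}
C. Efthymiou.
On sampling symmetric Gibbs distributions on sparse random graphs and hypergraphs.
In {\em Proc.\ ICALP}, 2022. arXiv:2007.07145.

\bibitem{GZ}
A. Galanis and X. Zhang.
Sampling colourings of $G(n,d/n)$ down to non-reconstruction.
arXiv:2611.40185, 2026.

\bibitem{JLR}
S. Janson, T. {\L}uczak and A. Ruci\'nski.
{\em Random Graphs}. Wiley, 2000.

\bibitem{LY}
Z. Li and K. Yang.
Rapid mixing for sampling colorings of random graphs up to tree uniqueness threshold.
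arXiv:2610.25391, 2026.

\bibitem{MS}
E. Mossel and A. Sly.
Gibbs rapidly samples colorings of $G(n,d/n)$.
{\em Probability Theory and Related Fields} 148, 2010.

\bibitem{Sch}
L. Schiller.
Sampling colorings on $G(n,d/n)$ via Glauber dynamics.
arXiv:2611.12444, 2026.

\bibitem{YZ}
Y. Yin and C. Zhang.
Sampling colorings almost uniformly in sparse random graphs.
arXiv:1503.03351, 2015.

\end{thebibliography}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Theorem \ref{thm:range}}

Theorems~\ref{thm:accuracy} and~\ref{thm:time} do not depend on this appendix. Note that
$n^{-\epsilon/(90\log d)}=e^{-\epsilon L/10}$. The numerical ranges in
Theorem~\ref{thm:range} follow by convexity from $e^{3.6}<37$ and $e^{3.7}>39$. Both
parts use a standard second moment estimate.

\begin{lemma}\label{lem:count}
Fix $d>1$. With probability $1-O(n^{-1/9}\log^2n)$, the cycles of length less than $2L$
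are pairwise vertex-disjoint and, for every $L\leq\ell<2L$, the number of cycles of
length $\ell$ is between $d^\ell/(4\ell)$ and $d^\ell/\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crowded}, the expected number of $2L$-crowded cycles is
$O(n^{-5/9}\log^3n)$. This gives the first assertion. Fix $\ell$, and let
$m=(1-o(1))d^\ell/(2\ell)$ be the expected number of cycles of length $\ell$. Let $N$
count those which are not $2L$-crowded, so $m-1\leq\E N\leq m$ for large $n$. Any two
of them are disjoint, so $\E[N(N-1)]\leq m^2$. The variance of $N$ is thus at most
$m^2+m-(m-1)^2\leq3m$. By Chebyshev's inequality, $|N-\E N|>m/4$ has probability
$O(1/m)=O(n^{-1/9}\log n)$. Now take a union bound over $\ell$.
\end{proof}

\begin{proofof}{part 1}
Choose $\rho$ with $e^{\epsilon/10}<\rho<1+\epsilon$, and take $d>\rho$. By
Proposition~\ref{prop:cycles}, it is enough to show that, with probability
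$1-O(\rho^{-L})$, the short cycles are disjoint and $S(G)=O(\rho^{-L})$.

Let $B$ and $\rho_1$ be as in Section~\ref{sec:weight}, and let $t=\log^2d$. By
(\ref{eq:tail}), for large $d$,
\[
\E\left[(\rho d\,w(B))^t\right]\leq(\rho/\rho_1)^t+(\rho d)^te^{-d^{1/3}/3}\leq d^{-2}.
\]
Call a tour of length $\ell\geq L$ {\em heavy} if $W(x)>(\rho d)^{2-\ell}$. We apply
Markov's inequality to $W(x)^t$ and use the independence noted in
Section~\ref{sec:weight}. This bounds the expected number of heavy tours by
$\sum_{\ell\geq L}d^\ell d^{-2(\ell-2)}=O(n^{-1/9})$.

So with probability $1-O(n^{-1/9}\log^2n)$ there is no heavy tour and the conclusion of
Lemma~\ref{lem:count} holds. The exceptional probability is $O(\rho^{-L})$, as $d>\rho$.
A cycle of length $\ell$ gives $2\ell$ tours. On this event, the tours with
$L\leq\ell<2L$ therefore have total weight at most
$\sum_{\ell\geq L}2d^\ell(\rho d)^{2-\ell}=O(\rho^{-L})$.

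By Lemma~\ref{lem:weight}, the tours with $\ell\geq2L$ have expected total weight
$O(\rho^{-2L})$. Their total weight exceeds $\rho^{-L}$ with probability $O(\rho^{-L})$.
\end{proofof}

\begin{proofof}{part 2}
Assume the conclusion of Lemma~\ref{lem:count}, and let $\ell$ be the least odd integer
with $\ell\geq L$. There are $N\geq d^\ell/(4\ell)$ cycles of length $\ell$, disjoint
from each other and from the short cycles. Insert first all but one of the edges of each
of these cycles, then the $N$ closing edges, and then everything else.

In the first stage every new edge joins two different components. So $A$ is empty in
Lemma~\ref{lem:step}, and no error is made. After this stage, the $N$ paths are
components of the current graph and carry independent uniform colourings.

Such a path has $\ell$ vertices, so it is two-coloured with probability
$(k-1)^{2-\ell}$. In that case its ends have the same colour, because $\ell$ is odd.
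When the closing edge arrives, {\tt STEP} draws the other colour of the path with
probability $1/(k-1)$. It then switches the whole path, and the closing edge stays
monochromatic. These $N$ failure events are independent. By Section~\ref{sec:remarks},
no later switching repairs a monochromatic edge, so after a failure the output is not a
colouring of $G$. Using $k-1<(2+\epsilon)d$ and $\ell<L+2$, we obtain
\[
\|\mu-\mu'\|\geq1-\left(1-(k-1)^{1-\ell}\right)^N
\geq1-\exp\left(-\frac{(2+\epsilon)^{-\ell}}{4\ell}\right)
=\Omega\left(\frac{(2+\epsilon)^{-L}}{L}\right).
\]
Since $2+\epsilon<e^{\epsilon/10}$, this exceeds $e^{-\epsilon L/10}$ by a factor of at
least $n^c$, for some $c>0$.
\end{proofof}

\end{document}
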